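\documentclass[letterpaper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,booktabs}
\usepackage[algo2e,linesnumbered,noend,ruled,noline]{algorithm2e}
\usepackage[hidelinks]{hyperref}
\DontPrintSemicolon
\SetArgSty{textnormal}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\tol}{\overline{\eta}}
\newcommand{\scons}{consistency$^\infty$}
\newcommand{\probe}{\textsc{Probe}}
\newcommand{\overtake}{\textsc{Overtake}}

\title{Optimal Trade-offs for Clock Auctions with Unreliable Advice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study clock auctions that receive an unreliable prediction of the welfare-maximizing set of bidders. For $n$ bidders and any downward-closed constraint, Gkatzelis, Schoepflin, and Tan gave a deterministic auction that is $(1+\eps)$-consistent and $O(\frac1\eps\log n)$-robust. We give a randomized auction that is $(1+\eps)$-consistent and $O(\rho+\sqrt{\rho/\eps})$-robust, where $\rho=O(\log n/\log\log n)$ is the approximation ratio achievable without a prediction. In particular, consistency $1+1/\rho$ costs only a constant factor in robustness. Under the stronger requirement of \scons, the same auction has robustness $O(\rho/\sqrt{\eps})$, whereas deterministic auctions suffer a polynomial loss in $n$. We prove matching lower bounds for both notions, and for every error tolerance between them, whenever $\eps\ge 2^{-\sqrt n}$.

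We also determine the deterministic trade-off, up to an absolute constant, for every consistency level and error tolerance. This closes the gap left open for \scons. For standard consistency, we show that the optimal deterministic robustness is $(1+o(1))\frac1\eps\ln n$ as $\eps\to0$ and $n\to\infty$.
\end{abstract}

\section{Introduction}

A seller offers a service to $n$ bidders, each of whom has a private value for it. A public feasibility constraint specifies which sets of bidders can be served together, and the seller would like to serve a feasible set of large total value, or \emph{social welfare}.

The deferred-acceptance clock auctions of Milgrom and Segal~\cite{MS20} approach this problem by showing each bidder an ascending price. A bidder may leave at any time but can never return, and those who stay to the end are served at their last price. This format is obviously strategyproof~\cite{Li17} and does not ask the winners to disclose their values. Its drawback is that the seller cannot learn a bidder's value without losing that bidder.

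The worst-case cost of this drawback is now understood. The best approximation ratio of deterministic clock auctions is $\Theta(\log n)$~\cite{DGR17,CGS22,AAA26}. Afshinmehr et al.~\cite{AAA26} recently proved that the best ratio of randomized ones is $\Theta(\rho_n)$, where
\[
\rho_n=\frac{\log n}{\log\log n}.
\]

Gkatzelis, Schoepflin, and Tan~\cite{GST25} showed that a prediction of the optimal set can circumvent such bounds. Their main auction is a $(1+\eps)$-approximation if the prediction is correct (\emph{consistency}) and an $O(\frac1\eps\log n)$-approximation regardless (\emph{robustness}). They proved that this is optimal, up to a constant, among deterministic auctions. They also considered $\alpha$-\emph{\scons}, which asks for a $1/\alpha$ fraction of the predicted set's value on every instance. Here they obtained robustness $O(n^{1/(\alpha-1)}\log n)$, and a lower bound that is smaller by a factor of $\alpha$.

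For randomized auctions, the best bound we can extract from earlier work comes from tossing a coin. Serving the prediction with probability $1/(1+\eps)$, and otherwise running the auction of~\cite{AAA26}, gives robustness $O(\rho_n/\eps)$. In both this bound and that of~\cite{GST25}, the prediction-free ratio is multiplied by $1/\eps$. We show that this product can be avoided, and we find the correct trade-off.

\subsection{Our Results}

Our main result (Theorem~\ref{thm:main}) turns any $\rho$-approximate clock auction into a randomized one that is $(1+\eps)$-consistent and
\[
O\bigl(\rho+\sqrt{\rho/\eps}\,\bigr)\text{-robust}.
\]
More generally, let $\eta$ be the ratio of the optimal welfare to the value of the predicted set. Given a robustness target $\beta\ge260\rho$, the auction loses only an $O(\rho\min\{\eta,\rho\}/\beta^2)$ fraction of the predicted value. This holds for all $\eta$ at once, so the auction needs no error-tolerance parameter. In particular, it attains $(1+\eps)$-\scons\ with robustness $O(\rho/\sqrt\eps)$. The polynomial cost of smoothness found in~\cite{GST25} is therefore specific to deterministic auctions.

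Theorem~\ref{thm:rlower} gives a matching lower bound for each value of $\eta$. If consistency must hold for every outcome of the auction's coins, the optimal robustness is $\Theta(\rho_n+1/\eps)$ (Theorem~\ref{thm:expost}). For constraints whose maximal feasible sets are disjoint, which include the hard instances of~\cite{GST25}, the optimal randomized robustness is $\Theta(1/\sqrt\eps)$ under both consistency and \scons, independently of $n$.

We then return to deterministic auctions. Theorems~\ref{thm:det} and~\ref{thm:dlower} determine their optimal robustness, up to an absolute constant, for all $\eps>0$ and all error tolerances. For standard consistency we obtain robustness $(\frac1\eps+6)H_n+2$, where $H_n$ is the $n$-th harmonic number. The coefficient $1$ of $H_n/\eps$ is optimal; the analysis in~\cite{GST25} gives a coefficient above $24$. For \scons\ we remove the factor-$\alpha$ gap. Table~\ref{tab} summarizes these results.

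\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Setting ($\alpha=1+\eps$) & From earlier work & This paper\\
\midrule
Randomized, consistency & $O(\rho_n/\eps)$ & $\Theta(\rho_n+\sqrt{\rho_n/\eps})$\\
Randomized, \scons & $O(\rho_n/\eps)$ & $\Theta(\rho_n/\sqrt\eps)$\\
Randomized, consistency in every realization & $O(\frac1\eps\log n)$ & $\Theta(\rho_n+1/\eps)$\\
Deterministic, consistency & $\Theta(\frac1\eps\log n)$ & $(1+o(1))\frac1\eps\ln n$\\
Deterministic, \scons & $O(n^{1/\eps}\log n)$, $\Omega(\frac1\alpha n^{1/\eps}\log n)$ & $\Theta(n^{1/\eps}\log n)$\\
\bottomrule
\end{tabular}
\caption{Optimal robustness. The randomized rows are for $2^{-\sqrt n}\le\eps\le1$, the fourth row is for $\eps\to0$ and $n\to\infty$, and the last is for all $\eps$ above a fixed positive constant.}
\label{tab}
\end{table}

One regime remains open. As a function of $\rho$ and $\eps$, our main bound is tight for all $\eps\in(0,1]$, but the hard instances grow with $\log(1/\eps)$. As a function of $n$, we do not determine the randomized trade-off when $\eps<2^{-\sqrt n}$. As in most work on this problem, our bounds concern information rather than running time.

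\subsection{Related Work}

\paragraph{Clock auctions.}
D\"utting et al.~\cite{DGR17} proved the first nearly logarithmic lower bound for deterministic clock auctions. Christodoulou et al.~\cite{CGS22} gave the $O(\log n)$-approximate water-filling auction and initiated the study of randomized auctions for this problem, which was continued by Feldman et al.~\cite{FGGS25} and settled in~\cite{AAA26}. We use the results of~\cite{AAA26} as black boxes. Sampling half of the bidders and handling a dominant bidder separately is a standard device; see~\cite{DNS06} and, for clock auctions, \cite{CGS22,AAA26}. Our randomized lower bound uses a potential argument of the kind found in direct product theorems for decision trees~\cite{Dru12}.

\paragraph{Learning-augmented framework.}
Consistency and robustness were popularized by Lykouris and Vassilvitskii~\cite{LV21}, and \scons\ goes back to Mahdian et al.~\cite{MNS07}. The framework entered mechanism design through~\cite{ABGOT22,XL22}, and our error measure is that of~\cite{CSV24}. For revenue maximization, randomized auctions with predictions are studied in~\cite{CK24,LWZ23}; the latter also improves on tossing a coin between two mechanisms.

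The closest work is~\cite{GST25}, and we borrow several of its ideas. One is to use unpredicted bidders to certify a lower bound on the optimum before putting predicted bidders at risk. Section~\ref{sec:det} also builds on its alternation between the two groups, its product bound on the rejected welfare, and its adversary. Our additions there are a stopping rule that covers all tolerances, tighter accounting, and a hard instance that joins harmonic values to rapidly growing ones.

\section{Preliminaries}

Let $N$ be a set of $n$ bidders with values $v_i\ge0$, and write $v(S)=\sum_{i\in S}v_i$. The family $\F\subseteq2^N$ of feasible sets is downward-closed, and without loss of generality it contains every singleton. Let $\opt=\max_{F\in\F}v(F)$.

In a clock auction, each bidder's clock starts at zero and never decreases. She stays \emph{active} while her clock is at most her value, and exits otherwise. Following~\cite{GST25}, we treat price increments as infinitesimal, so that an exit reveals the bidder's value. Simultaneous exits are processed one at a time. As there, positive values are at least a known $v_{\min}>0$; we use this only in Section~\ref{sec:det}.

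The auction may stop whenever the active set is feasible, and its welfare $\sw$ is the value of that set. To \emph{serve} a feasible set of active bidders means to raise all other clocks until their owners exit. The \emph{revenue} of a set is the sum of the clocks of its active members, and a set is \emph{exhausted} when it has no active member. Our lower bounds also allow price jumps. Each uses finitely many value profiles, which can be scaled to respect $v_{\min}$.

\paragraph{Auctions without predictions.}
An auction is \emph{$\rho$-approximate} if $\E[\sw]\ge\opt/\rho$ on every value profile, where the expectation is over its coins. We need the following results.

\begin{lemma}[\cite{AAA26}]\label{lem:known}
\emph{(a)} Every downward-closed system has an $O(\rho_n)$-approximate randomized clock auction, and an $O(1)$-approximate one if its maximal sets are disjoint.

\emph{(b)} For all large $n$, there are a downward-closed system on at most $n$ bidders and a finitely supported distribution such that, if the values are drawn i.i.d.\ from it, every clock auction has expected welfare $O(\E[\opt]/\rho_n)$.
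\end{lemma}

\paragraph{The learning-augmented framework.}
The auction is given a predicted set $P\in\F$. Let
\[
U=N\setminus P,\qquad V=\max_{F\in\F}v(F\cap U),\qquad\text{so that}\qquad V\le\opt\le v(P)+V .
\]
We assume that $P$ and $U$ are nonempty: an empty prediction can be replaced by a singleton, and if $U$ is empty we serve everyone. The \emph{prediction error} is $\eta=\opt/v(P)\in[1,\infty]$.

An auction is \emph{$\beta$-robust} if $\E[\sw]\ge\opt/\beta$ for all values and predictions. For a tolerance $\tol\in[1,\infty]$, it is \emph{$(\alpha,\tol)$-consistent} if
\[
\E[\sw]\ge v(P)/\alpha\qquad\text{whenever }\eta\le\tol .
\]
The case $\tol=1$ is $\alpha$-consistency, and $\tol=\infty$ is $\alpha$-\scons. Intermediate values give the error tolerance of~\cite{GST25}, namely an $\alpha\eta$-approximation whenever $\eta\le\tol$. Throughout, $\alpha=1+\eps$ and $1/\infty=0$.

\section{Randomized Clock Auctions Achieving the Best of Both Worlds}\label{sec:rand}

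Fix a $\rho$-approximate clock auction $\A$ for $\F$. This section shows how to add a prediction to it.

\begin{theorem}\label{thm:main}
For every $s\in(0,1]$, Mechanism~\ref{mech:rand} is $(260\rho/s)$-robust, and on every instance with prediction error $\eta$ it satisfies
\[
\E[\sw]\ \ge\ \bigl(1-s^2\min\{\eta/\rho,\,1\}\bigr)\,v(P).
\]
Consequently, for all $\eps\in(0,1]$ and $\tol\in[1,\infty]$, there is a $(1+\eps,\tol)$-consistent auction with robustness
\[
O\left(\rho+\sqrt{\frac{\rho\,\min\{\tol,\rho\}}{\eps}}\right).
\]
\end{theorem}

By Lemma~\ref{lem:known}(a), we can always take $\rho=O(\rho_n)$.

To be $\beta$-robust, an auction needs to abandon $P$ only when $v(P)$ is less than about $V/\beta$, and even then only with probability about $\rho/\beta$. We test for this situation in a way that destroys only about $V/\beta$ of the value in $P$. The two small factors multiply, giving an expected loss of order $\rho V/\beta^2$.

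The test treats the bidders of $P$ one at a time, in a fixed order. To \emph{sweep $P$ to depth $d$}, raise the clock of its first active bidder until that clock, plus the total value of the bidders who have exited from $P$, reaches $d$. If she exits first, continue with the next bidder. A sweep can later be resumed to a greater depth. It has two immediate properties:
\begin{equation}\label{eq:sweep}
\text{the bidders who exit have total value at most $d$, and $P$ is exhausted if $v(P)<d$.}
\end{equation}
The subroutine \probe\ sets the depth in proportion to a lower bound on $V$, obtained either from the highest bidder in $U$ or from a sample.

\renewcommand{\algorithmcfname}{SUBROUTINE}
\begin{algorithm2e}[ht]
Toss a fair coin\;
\eIf{heads}{
Raise a common clock on $U$ until a single bidder $h\in U$ remains\;
Keep raising her clock $p_h$, while keeping $P$ swept to depth $\theta p_h$\;
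If $P$ is exhausted first, serve $h$; if $h$ exits first, serve the active bidders of $P$\;
}{
Put each bidder of $U$ in a set $T$ independently with probability $1/2$\;
Raise the clocks in $T$ until $T$ is exhausted, and let $L=\max_{F\in\F}v(F\cap T)$\;
Sweep $P$ to depth $\theta L$; if $P$ is not exhausted, serve its active bidders\;
Otherwise, run $\A$ on $U\setminus T$, simulating all other bidders as having value $0$\;
}
\SetAlgoRefName{1}
\caption{$\probe(\theta)$}
\end{algorithm2e}

\renewcommand{\algorithmcfname}{MECHANISM}
\begin{algorithm2e}[ht]
\KwIn{A system $\F$, a prediction $P$, a $\rho$-approximate auction $\A$, and $s\in(0,1]$}
With probability $q_1=s/12$, run $\probe(\theta_1)$ with $\theta_1=s/(24\rho)$\;
With probability $q_2=s^2/9$, run $\probe(\theta_2)$ with $\theta_2=1/(4\rho)$\;
With the remaining probability, serve $P$\;
\SetAlgoRefName{1}
\caption{\textsc{ProbeThePrediction}}\label{mech:rand}
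\end{algorithm2e}

The first probe provides robustness. The second is deeper, and its gains pay for the losses of the first when the prediction is poor.

\begin{lemma}\label{lem:probe}
For every $\theta>0$, $\probe(\theta)$ has the following properties.
\begin{enumerate}
\item[(a)] In every realization, $\sw\ge v(P)-\theta V$.
\item[(b)] If $v(P)<\theta V/8$, then $\E[\sw]\ge V/(16\rho)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Both $p_h$ and $L$ are at most $V$. By~\eqref{eq:sweep}, the bidders who exit during the sweep have total value at most $\theta V$. If $P$ is not exhausted, the rest of it is served. If it is exhausted, then $v(P)-\theta V\le0$.

(b) Let $v^*=\max_{i\in U}v_i$, and suppose first that $v^*\ge V/8$. On heads we have $v_h=v^*$ and $v(P)<\theta v_h$, so $P$ is exhausted while $h$ is still active. Hence $\E[\sw]\ge v^*/2\ge V/16$.

Now suppose that $v^*<V/8$, and let $O\subseteq U$ be feasible with $v(O)=V$. On tails, $v(O\cap T)$ has mean $V/2$ and variance $\frac14\sum_{i\in O}v_i^2\le V^2/32$. By Chebyshev's inequality, with probability at least $1/2$ both $v(O\cap T)$ and $v(O\setminus T)$ are at least $V/4$. For such a sample, $\theta L\ge\theta V/4>v(P)$, so $P$ is exhausted. The auction $\A$ then obtains expected welfare at least $V/(4\rho)$. Altogether, $\E[\sw]\ge\frac12\cdot\frac12\cdot\frac{V}{4\rho}$.
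\end{proof}

\subsubsection*{Robustness Argument.}

\begin{lemma}\label{lem:rrob}
Mechanism~\ref{mech:rand} is $(260\rho/s)$-robust.
\end{lemma}
\begin{proof}
The mechanism serves all of $P$ with probability at least $1-\frac1{12}-\frac19>\frac34$. If $v(P)\ge\theta_1V/8=sV/(192\rho)$, then
\[
\opt\le\Bigl(1+\frac{192\rho}{s}\Bigr)v(P)\le\frac43\Bigl(1+\frac{192\rho}{s}\Bigr)\E[\sw]\le\frac{260\rho}{s}\,\E[\sw].
\]
Otherwise, Lemma~\ref{lem:probe}(b) applies to the first probe, and
\[
\E[\sw]\ge\frac34v(P)+\frac{q_1V}{16\rho}\ge\frac{s}{192\rho}\bigl(v(P)+V\bigr)\ge\frac{s}{192\rho}\,\opt.\qedhere
\]
\end{proof}

\subsubsection*{Consistency Argument.}

\begin{lemma}\label{lem:rcons}
Mechanism~\ref{mech:rand} satisfies $\E[\sw]\ge(1-s^2\min\{\eta/\rho,1\})\,v(P)$.
\end{lemma}
\begin{proof}
Note that $q_1\theta_1=s^2/(288\rho)$ and $q_2\theta_2=s^2/(36\rho)$.

Suppose first that $v(P)<V/(32\rho)=\theta_2V/8$. By Lemma~\ref{lem:probe}(b), the second probe has expected welfare at least $V/(16\rho)>v(P)+V/(32\rho)$. Using Lemma~\ref{lem:probe}(a) for the first probe, we get
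\[
\E[\sw]\ge v(P)-q_1\theta_1V+\frac{q_2V}{32\rho}=v(P).
\]
Otherwise $V\le\min\{\eta,32\rho\}\,v(P)$. Applying Lemma~\ref{lem:probe}(a) to both probes gives
\[
\E[\sw]\ge v(P)-(q_1\theta_1+q_2\theta_2)V=v(P)-\frac{s^2V}{32\rho}\ge\Bigl(1-s^2\min\Bigl\{\frac{\eta}{32\rho},1\Bigr\}\Bigr)v(P).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion is Lemmas~\ref{lem:rrob} and~\ref{lem:rcons}. For the second, take
\[
s=\min\Bigl\{1,\ \sqrt{\eps\rho/(2\min\{\tol,\rho\})}\Bigr\}.
\]
If $\eta\le\tol$, then $\E[\sw]\ge(1-\eps/2)v(P)\ge v(P)/(1+\eps)$. The robustness $260\rho/s$ has the stated order.
\end{proof}

\subsection{Lower Bound}\label{sec:rlower}

\begin{theorem}\label{thm:rlower}
Let $n$ be large, $\eps\in[2^{-\sqrt n},1]$, and $\tol\in[1,\infty]$. There are a downward-closed system on $n$ bidders and a prediction for which every randomized $(1+\eps,\tol)$-consistent clock auction has robustness
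\[
\Omega\left(\rho_n+\sqrt{\frac{\rho_n\min\{\tol,\rho_n\}}{\eps}}\right).
\]
Moreover, for every $\eps\in(0,1]$, robustness $\Omega(1/\sqrt\eps)$ is necessary already with three bidders and two disjoint maximal sets.
\end{theorem}

We predict two bidders and let them compete against a hard prediction-free instance. If both have small values, robustness forces the auction to reject them reasonably often. It must reject one of them first, and this is a mistake if the other has a large value.

Hardness in expectation does not suffice for this argument, because an auction might reject the predicted bidders only on the rare occasions when it has done well on the others. We rule this out by taking many independent copies of the hard instance.

Call a system, together with a finitely supported distribution of value profiles, \emph{$(\rho,M)$-hard} if $\E[\opt]=1$, $\opt\le M$ always, and every clock auction has expected welfare at most $1/\rho$, where $\rho\ge1$. In a \emph{product} of independent copies, a set is feasible if its intersection with each copy is feasible. The next two lemmas are proved in Appendix~\ref{app:rand}.

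\begin{lemma}\label{lem:hard}
For all large $n_0$, there is a $(\rho,4n_0)$-hard instance on at most $n_0$ bidders with $\rho=\Omega(\rho_{n_0})$ and $\rho\le n_0$.
\end{lemma}

\begin{lemma}\label{lem:product}
Let $\eps\in(0,1]$, and take the product of $K\ge4\rho M\ln(e/\eps)$ copies of a $(\rho,M)$-hard instance. Its optimal welfare $V$, and the welfare $Y$ of any clock auction on it, satisfy
\begin{equation}\label{eq:product}
\E[V]=K,\qquad\Pr[V>2K]\le\eps,\qquad\E\bigl[(Y-4K/\rho)^+\bigr]\le\frac{\eps K}{4\rho}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:rlower}]
Let $U$ be the bidders of a product as in Lemma~\ref{lem:product}, and let $P=\{a,b\}$ consist of two new bidders. The feasible sets are those of the product and the subsets of $P$. We claim that every $\beta$-robust and $(1+\eps,\tol)$-consistent auction has
\begin{equation}\label{eq:claim}
\beta\ge\max\left\{\frac{\rho}{16},\ \frac1{51}\sqrt{\frac{\rho\min\{\tol,\rho\}}{\eps}}\right\}.
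\end{equation}
We may assume $\beta\le\rho/\eps$, since otherwise~\eqref{eq:claim} is immediate. Set
\[
t=\frac{K}{4\beta},\qquad y=\frac{4K}{\rho},\qquad B=\frac{4K}{\min\{\tol,\rho\}}\ge y,\qquad\Delta=\frac{\eps K}{4\rho}\le\min\{t,\eps B\}.
\]
Let $Y$ be the welfare that the auction obtains from $U$. Once $v_a$ and $v_b$ are fixed, the auction induces a clock auction on the product, so $\E[(Y-y)^+]\le\Delta$. We compare two experiments, drawing the values of $U$ from the product distribution in both.

\medskip\noindent\textbf{Experiment 1 ($v_a=v_b=t$).}
Let $q$ be the probability that both $a$ and $b$ exit. Since $Y=0$ unless this happens, robustness gives
\[
4t=\frac{\E[V]}{\beta}\le\E[\sw]\le2t+qy+\Delta\le3t+qy .
\]
Thus $q\ge t/y=\rho/(16\beta)$. In particular, $\beta\ge\rho/16$ and $t\le y\le B$. After renaming the two bidders if necessary, with probability at least $q/2$ bidder $a$ is offered more than $t$ before bidder $b$ is.

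\medskip\noindent\textbf{Experiment 2 ($v_a=t$, $v_b=B$).}
The two experiments coincide until some bidder of $P$ is offered more than $t$. Hence $a$ exits with probability at least $q/2$. The welfare is at most $B+(Y-y)^+$ when she exits, and at most $B+t+(Y-y)^+$ in any case. Therefore
\[
\E[\sw]\le B+t-\frac{qt}{2}+\Delta .
\]
On the other hand, $V\le2K$ implies $V\le\tol\,v(P)$, and so $\eta\le\tol$. Consistency and~\eqref{eq:product} give
\[
\E[\sw]\ge\frac{1-\eps}{1+\eps}(B+t)\ge B+t-4\eps B.
\]
It follows that
\[
\frac{K\rho}{128\beta^2}\le\frac{qt}{2}\le5\eps B=\frac{20\eps K}{\min\{\tol,\rho\}},
\]
which proves~\eqref{eq:claim}.

\medskip
Now use Lemma~\ref{lem:hard} with $n_0=\lfloor n^{1/7}\rfloor$, so that $\rho=\Omega(\rho_n)$. For $\eps\ge2^{-\sqrt n}$, the construction needs $O(n_0^3\sqrt n)=o(n)$ bidders, and we pad it with bidders of value zero. For the last assertion, let $U$ be a single bidder of value $1$. Then~\eqref{eq:product} holds with $K=\rho=1$ for every $\eps$, and the proof of~\eqref{eq:claim} used nothing else about $U$.
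\end{proof}

Without a limit on $n$, this construction works for every $\eps\in(0,1]$ and every large $n_0$. The resulting system has an $O(\rho_{n_0})$-approximate auction: toss a coin between serving $P$ and applying Lemma~\ref{lem:known}(a) to each copy. So the dependence of Theorem~\ref{thm:main} on $\rho$, $\eps$, and $\tol$ is optimal throughout their range.

\subsection{Consistency in Every Realization}

The improvement over $O(\frac1\eps\log n)$ does not depend on relaxing consistency to hold in expectation.

\begin{theorem}\label{thm:expost}
For every $\eps\in(0,1]$, there is an $O(\rho+1/\eps)$-robust clock auction that has $\sw\ge\opt/(1+\eps)$ in every realization whenever the prediction is correct. In the worst case, any auction with this consistency guarantee has robustness $\Omega(\rho_n+1/\eps)$.
\end{theorem}
\begin{proof}
Toss a fair coin between serving $P$ and running $\probe(\eps/2)$. If the prediction is correct, then $V\le v(P)$, and Lemma~\ref{lem:probe}(a) gives $\sw\ge(1-\eps/2)\opt\ge\opt/(1+\eps)$. For robustness, if $v(P)\ge\eps V/16$, then $\E[\sw]\ge v(P)/2\ge\opt/(2+32/\eps)$. Otherwise, Lemma~\ref{lem:probe}(b) gives $\E[\sw]\ge v(P)/2+V/(32\rho)\ge\opt/(32\rho)$.

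The bound $\Omega(\rho_n)$ follows from Lemma~\ref{lem:known}(b). For the other term, use the three-bidder system above with $v_a=v_b=t=1/(4\beta)$. A $\beta$-robust auction must serve the third bidder with positive probability. So one predicted bidder, say $a$, is the first of the two to exit with positive probability. Now change $v_b$ to $1$. The prediction becomes correct and $\opt=1+t$, yet $\sw\le1$ with positive probability. Hence $t\le\eps$, that is, $\beta\ge1/(4\eps)$.
\end{proof}

\section{Deterministic Clock Auctions with Optimal Error Tolerance}\label{sec:det}

We now consider deterministic auctions, for arbitrary $\eps>0$ and $\tol\in[1,\infty]$. Let $m=|P|$ and $u=|U|$, and define
\[
G_j=\prod_{k=2}^{j}\Bigl(1+\frac1{\eps k}\Bigr),\qquad
D(m,u)=\max_{1\le j<m}\ \frac{H_m-H_j}{\eps}\,\min\{\alpha\tol,\ H_uG_j\},
\]
with $G_1=1$ and $D(1,u)=0$. We will use that $\prod_{k=1}^{j}(1+\frac1{\eps k})=\frac{\alpha}{\eps}G_j$.

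\begin{theorem}\label{thm:det}
For every downward-closed system, Mechanism~\ref{mech:det} with suitable parameters is $(\alpha,\tol)$-consistent and $O(D(m,u)+\log n)$-robust, where the hidden constant is absolute. If $\eps\le1$ and $\tol<\infty$, it can also be made $(\alpha,\tol)$-consistent with robustness at most $(\alpha\tol/\eps+5)H_n+2$.
\end{theorem}

The mechanism works through geometrically increasing levels $L$. At each level, it first certifies that $\opt\ge L$ and secures a fallback set in $U$. It then raises prices in $P$ until it could stop there without violating either guarantee.

The mechanism tracks four quantities. Let $R_P$ be the revenue of $P$, and let $W$ be the total value of the bidders who have exited from $P$. Let $R_U$ be the largest revenue of a feasible subset of $U$. Finally, let $C$ be the largest known value of a feasible subset of $U$, counting active bidders at their clocks and exited bidders at their values. Thus $C\le V\le\opt$. Stopping conditions are checked continuously, so a bidder exits during a step only when its condition fails with her clock equal to her value.

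\renewcommand{\algorithmcfname}{MECHANISM}
\begin{algorithm2e}[ht]
\KwIn{A system $\F$, a prediction $P$, and parameters $\eps,\sigma,\tau>0$, $\omega\ge0$, $\lambda\in(1,2]$}
$L\gets v_{\min}/(2+2\sigma H_u)$\;
\While{true}{
\textbf{$U$-step:} raise a common clock on $U$ until $C\ge L$ and $R_U\ge\sigma L$\;
\lIf{$U$ is exhausted}{serve the active bidders of $P$ and stop}
\textbf{$P$-step:} raise a common clock on $P$ until $R_P\ge\tau L$ and $W\le\max\{\omega L,\eps R_P\}$\;
\lIf{$P$ is exhausted}{run $\overtake(\sigma L)$ on $U$ and stop}
$L\gets\lambda L$\;
}
\SetAlgoRefName{2}
\caption{\textsc{CertifyThenRaise}}\label{mech:det}
\end{algorithm2e}

The mechanism terminates because $C\le V$. Its subroutine $\overtake(r)$ is a doubling variant of the water-filling auction of~\cite{CGS22}. It starts with a feasible set $S\subseteq U$ of active bidders whose revenue is at least $r$. It freezes the clocks in $S$ and raises the lowest clocks among the other active bidders, until some feasible set of these others has revenue at least $2r$. That set replaces $S$, the number $r$ is doubled, and the process repeats. When only $S$ is active, it is served.

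\subsubsection*{Robustness Argument.}

We begin with two harmonic estimates, which are proved in Appendix~\ref{app:det}.

\begin{lemma}\label{lem:loss}
Let $F\subseteq U$ be feasible.
\begin{enumerate}
\item[(a)] By the end of the $U$-step at level $L$, the bidders who have exited from $F$ have total value at most $(1+\sigma H_u)L$.
\item[(b)] $\overtake(r)$ obtains welfare $\sw\ge r$, and the members of $F$ who are active when it starts have total value at most $(4H_u+1)\sw$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:drob}
If Mechanism~\ref{mech:det} stops because $U$ is exhausted, then
\[
\opt\le\Bigl(\frac{\lambda(1+\sigma H_u)}{\tau}+\max\Bigl\{\frac\omega\tau,\eps\Bigr\}+1\Bigr)\sw .
\]
If it stops because $P$ is exhausted at level $L$, then $\sw\ge\sigma L$ and
\[
\opt\le\Bigl(\frac{1+v(P)/L}{\sigma}+5H_u+1\Bigr)\sw .
\]
\end{lemma}
\begin{proof}
If $U$ is exhausted at level $L$, then $V\le(1+\sigma H_u)L$ by Lemma~\ref{lem:loss}(a). At the first level this gives $V<v_{\min}$, so $V=0$ and serving all of $P$ is optimal. At a later level, the preceding $P$-step guarantees that $\sw\ge R_P\ge\tau L/\lambda$ and
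\[
W\le\max\{\omega L/\lambda,\ \eps R_P\}\le\max\{\omega/\tau,\eps\}\,\sw.
\]
The first bound follows from $\opt\le V+W+\sw$.

If $P$ is exhausted, Lemma~\ref{lem:loss} gives $\sw\ge\sigma L$ and $\opt\le v(P)+(1+\sigma H_u)L+(4H_u+1)\sw$. The second bound follows.
\end{proof}

\subsubsection*{Consistency Argument.}

\begin{lemma}\label{lem:dcons}
Suppose that $\omega\le\eps/(\alpha\tol)$. Suppose also that whenever $P$ is exhausted at a level $L$, either $v(P)\le\alpha\sigma L$ or $v(P)<L/\tol$. Then Mechanism~\ref{mech:det} is $(\alpha,\tol)$-consistent.
\end{lemma}
\begin{proof}
Let $\eta\le\tol$. Every level $L$ at which a $P$-step is run has $L\le C\le\opt$, and hence $L/\tol\le v(P)$. If $P$ is exhausted, we therefore have $v(P)\le\alpha\sigma L\le\alpha\,\sw$.

Otherwise $v(P)=W+\sw$. Either no $P$-step was run and $W=0$, or the last one ended with $W\le\eps R_P\le\eps\,\sw$ or with $W\le\omega L\le\frac\eps\alpha v(P)$. In each case $\sw\ge v(P)/\alpha$.
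\end{proof}

It remains to bound the value of an exhausted prediction. We use three settings of the parameters. The last two require $\tol<\infty$.
\begin{enumerate}
\item[(A)] $\lambda=2$, $\sigma=1/H_u$, $\omega=0$, and $\tau=1/(H_uG_m)$.
\item[(B)] $\lambda=2$, $\sigma=1/H_u$, $\omega=\eps/(\alpha\tol)$, and $\tau=\omega/(2(H_m-H_j))$, where $j\ge1$ satisfies $H_m-H_j\ge\eps$.
\item[(C)] $\omega=\eps/(\alpha\tol)$, $\tau=\omega/H_m$, $\sigma=2\tau$, and $\lambda=1+\tau$.
\end{enumerate}

\begin{lemma}\label{lem:exhaust}
Suppose that $P$ is exhausted at level $L$. Then $v(P)\le\alpha\sigma L$ in setting~(A), $v(P)<G_jL/\tol$ in setting~(B), and $v(P)\le\omega L<L/\tol$ in setting~(C).
\end{lemma}
\begin{proof}
Consider an exit at price $p$ during a $P$-step at level $L'$, with $k$ bidders of $P$ active just before it. The stopping condition fails at that moment, so
\begin{equation}\label{eq:exit}
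kp<\tau L',\qquad\text{or}\qquad W>\omega L'\ \text{ and }\ kp<W/\eps .
\end{equation}
In setting~(C), induction over all exits from $P$ shows that $W\le\tau L'(H_m-H_k)\le\omega L'$ before each of them. The first alternative thus always applies, and $v(P)\le\tau LH_m=\omega L$.

For the other two settings, consider the last $P$-step. At its start,
\begin{equation}\label{eq:start}
W\le\max\{\omega L/2,\ \eps\tau L\}.
\end{equation}
Indeed, at the first level $W=0$. At a later level, the preceding $P$-step left $W\le\max\{\omega L/2,\eps R_P\}$, and since the last step did not stop at once, $R_P<\tau L$.

Next, fix any $z\ge\eps\tau L$ and let $Z=\max\{W,z\}$. Both alternatives in~\eqref{eq:exit} give $p<Z/(\eps k)$, so the exit multiplies $Z$ by less than $1+\frac1{\eps k}$. Consequently, if at some point of the last step $W\le z$ and between $1$ and $\ell$ bidders of $P$ are active, then
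\begin{equation}\label{eq:growth}
v(P)<z\prod_{k=1}^{\ell}\Bigl(1+\frac1{\eps k}\Bigr)=\frac{\alpha}{\eps}\,zG_\ell .
\end{equation}

In setting~(A), \eqref{eq:start} lets us take $z=\eps\tau L$ and $\ell=m$. This gives $v(P)<\alpha L/H_u$.

In setting~(B), we have $\eps\tau\le\omega/2$, so the step starts with $W\le\omega L/2$. While more than $j$ bidders are active, induction shows that the first alternative of~\eqref{eq:exit} applies, because these exits add at most $\tau L(H_m-H_j)=\omega L/2$ in total. We can therefore use~\eqref{eq:growth} with $z=\omega L$ and $\ell=j$, which gives $v(P)<G_jL/\tol$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Lemmas~\ref{lem:drob}, \ref{lem:dcons}, and~\ref{lem:exhaust} yield the following.
\begin{itemize}
\item Setting~(A) is $(\alpha,\infty)$-consistent. If $\eps\le H_n$, its robustness is $4H_uG_m+O(\log n)$.
\item Setting~(B) is $(\alpha,\tol)$-consistent provided that $G_j\le\max\{1,\alpha\tol/H_u\}$. Its robustness is then $4/\tau+O(\log n)$, since $\eps\le H_m$ and $v(P)/L\le\max\{1,\alpha/H_u\}$ when $P$ is exhausted.
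\item Setting~(C) is $(\alpha,\tol)$-consistent. If $\eps\le1$, the two factors in Lemma~\ref{lem:drob} are at most $1/\tau+4H_u+H_m+2$ and $1/\tau+5H_u+1$.
\end{itemize}
As $1/\tau=\alpha\tol H_m/\eps$ in setting~(C), the last item proves the second assertion of the theorem. For the first assertion, write $D=D(m,u)$ and distinguish three cases.

\medskip\noindent\textbf{Case 1 ($\eps>H_m-1$).}
Use setting~(A) with $\eps$ replaced by $\min\{\eps,H_n\}$. This value still exceeds $H_m-1$, so $G_m\le e$ and the robustness is $O(\log n)$.

\medskip
In the remaining cases, let $i<m$ be the largest index with $H_m-H_i\ge\eps$. Then $G_m/G_{i+1}\le e$, and both $1$ and $\frac{1}{\eps(i+1)}$ are at most $(H_m-H_i)/\eps$. Hence
\begin{equation}\label{eq:compare}
G_m\le e\Bigl(1+\frac1{\eps(i+1)}\Bigr)G_i\le2e\,\frac{H_m-H_i}{\eps}\,G_i .
\end{equation}

\noindent\textbf{Case 2 ($H_uG_i\le\alpha\tol$).}
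By~\eqref{eq:compare}, $H_uG_m\le2eD$, so setting~(A) suffices.

\medskip\noindent\textbf{Case 3 ($H_uG_i>\alpha\tol$).}
Let $\ell\le i$ be the smallest index with $H_uG_\ell>\alpha\tol$, and let $j=\max\{\ell-1,1\}$. Then $H_m-H_j\ge\eps$ and $G_j\le\max\{1,\alpha\tol/H_u\}$, so setting~(B) applies. Since $H_m-H_\ell\ge\frac{1}{\ell+1}\ge\frac1{2\ell}$, we have $H_m-H_j\le3(H_m-H_\ell)$. Therefore
\[
\frac1\tau\le\frac{6\alpha\tol(H_m-H_\ell)}{\eps}\le6D.\qedhere
\]
\end{proof}

\subsection{Lower Bound}

\begin{theorem}\label{thm:dlower}
Let the maximal feasible sets be $P$ and $U$. Every deterministic $(\alpha,\tol)$-consistent clock auction has robustness at least $\max\{D(m,u),\,H_{\min\{m,u\}}\}$.
\end{theorem}
\begin{proof}
We use an adversary that gives each of the two sets a sequence of positive \emph{caps} $c_1\ge c_2\ge\cdots$. When a set has $k$ active bidders and one of them is offered more than $c_k$, she exits with value $c_k$. If the auction ends with $k$ active bidders in that set, they all receive value $c_k$. Since the current cap never decreases, these values agree with every response. Note that the auction must exhaust at least one of the two sets.

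With caps $c_k=1/k$ on both sets, $\sw\le1$ and $\opt\ge H_{\min\{m,u\}}$. This proves the second bound, which is essentially the one in~\cite{AAA26}.

For the first bound, fix $1\le j<m$ and $\delta>0$, and let $Q=\min\{\alpha\tol,H_uG_j\}$. Choose $0<a<1/\eps$ close enough to $1/\eps$ that
\[
(1+\delta)\prod_{k=1}^j\Bigl(1+\frac ak\Bigr)>\frac\alpha\eps G_j .
\]
This also implies $(1+\delta)(1+a)>\alpha/\eps$.

Give $U$ the caps $1/(kH_u)$. Then $V\le1$, with equality if $U$ is exhausted, and the survivors of $U$ have total value at most $1/H_u$. In particular, $\eta\le\tol$ whenever $v(P)\ge1/\tol$.

For $P$, let $T=(1+\delta)\eps/(Q(H_m-H_j))$ and $W_m=0$. For $k=m,\dots,1$, define
\[
c_k=\begin{cases}T/k&\text{if }k>j,\\ \max\{T,aW_k\}/k&\text{if }k\le j,\end{cases}
\qquad\qquad W_{k-1}=W_k+c_k .
\]
These caps grow as $k$ decreases, and $W_k$ is the value that has exited when $k$ bidders remain. We have $W_j=(1+\delta)\eps/Q$ and
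\[
W_0\ge W_j\prod_{k=1}^j\Bigl(1+\frac ak\Bigr)>\frac{\alpha G_j}{Q}\ge\max\Bigl\{\frac\alpha{H_u},\frac1{\tol}\Bigr\}.
\]

\noindent\textbf{Case 1 ($P$ is exhausted).}
Then $v(P)=W_0$, so $\eta\le\tol$. But $\sw\le1/H_u<v(P)/\alpha$, which violates consistency.

\medskip\noindent\textbf{Case 2 ($k\ge1$ bidders of $P$ are served and $kc_k>T$).}
Then $k\le j$ and $\sw=aW_k$. Also, $v(P)=(1+a)W_k\ge(1+a)W_j>\alpha/Q\ge1/\tol$. Since $a/(1+a)<1/\alpha$, consistency is again violated.

\medskip\noindent\textbf{Case 3 ($k\ge1$ bidders of $P$ are served and $kc_k=T$).}
Then $U$ is exhausted, so $\opt\ge1$ while $\sw=T$.

\medskip
Only Case~3 is possible, so the robustness is at least $1/T$. Letting $\delta\to0$ and maximizing over $j$ completes the proof.
\end{proof}

\begin{corollary}
For all $\eps>0$ and $\tol\in[1,\infty]$, the optimal robustness of deterministic $(1+\eps,\tol)$-consistent clock auctions with $n$ bidders is
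\[
\Theta\Bigl(\log n+\max_{m+u=n}D(m,u)\Bigr),
\]
with absolute constants. Moreover:
\begin{enumerate}
\item[(a)] For $\tol=1$ and $\eps\le1$, it lies between $\frac1\eps(H_{n-1}-1)$ and $(\frac1\eps+6)H_n+2$.
\item[(b)] For $\tol=\infty$, it is $\Theta(n^{1/\eps}\log n)$, uniformly over all $\eps$ above any fixed positive constant.
\end{enumerate}
\end{corollary}
\begin{proof}
The general bound combines Theorems~\ref{thm:det} and~\ref{thm:dlower}. For~(a), take $u=j=1$ in the lower bound, which essentially recovers the instance of~\cite{GST25}, and use the second assertion of Theorem~\ref{thm:det}.

For~(b), we have $\ln G_m=(H_m-1)/\eps-O(1/\eps^2)$, so $G_m=\Theta(m^{1/\eps})$. Setting~(A), run with $\min\{\eps,H_n\}$, gives the upper bound. For the lower bound, either $G_m\le e$ or~\eqref{eq:compare} applies, so $\max\{D(m,u),H_u\}\ge H_uG_m/(2e)$. Now take $m=\lceil n/2\rceil$ and $u=\lfloor n/2\rfloor$.
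\end{proof}

\appendix

\section{Missing Proofs from Section~\ref{sec:rlower}}\label{app:rand}

When the values have finite support, we may assume that each step of an auction raises one clock to the next value in the support, or past the largest one. Such steps determine the response to any other offer and reveal the value of a bidder who exits. The number of steps is then bounded.

\subsection{Proof of Lemma~\ref{lem:hard}}
\begin{proof}
Take the instance of Lemma~\ref{lem:known}(b) for $n_0$ bidders, scaled so that $\E[\opt]=1$. Every clock auction has expected welfare at most $1/\rho'$, where $\rho'=\Omega(\rho_{n_0})$, and we may assume $\rho'\ge4$. A common ascending clock obtains $\max_iv_i\ge\opt/n_0$. Hence $\E[\max_iv_i]\le1/\rho'$ and $\rho'\le n_0$.

By Markov's inequality, $\Pr[\max_iv_i>2]\le1/2$. The events that $i$ is the only bidder with value above $2$ are disjoint, so independence gives
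\[
\E\bigl[\max_iv_i\bigr]\ge\sum_i\E[v_i\mathbf 1_{v_i>2}]\cdot\Pr[v_j\le2\text{ for all }j\ne i]\ge\frac12\sum_i\E[v_i\mathbf 1_{v_i>2}].
\]
Replacing each $v_i$ by $\min\{v_i,2\}$ therefore lowers $\E[\opt]$ by at most $2/\rho'\le1/2$.

An auction for the truncated values can be simulated on the original ones, with at least the same welfare, by removing any bidder who is offered more than $2$. So the bound $1/\rho'$ persists. The truncated optimum is at most $2n_0$. Rescaling by a factor of at most $2$ gives a $(\rho'/2,4n_0)$-hard instance.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:product}}
\begin{proof}
The optimum $V$ is a sum of $K$ independent variables in $[0,M]$, each of mean $1$. Thus $\E[V]=K$, and the Chernoff bound gives $\Pr[V>2K]\le e^{-K/(3M)}\le\eps$.

To bound $Y$, fix the auction's coins. The \emph{state} $\xi$ of a copy lists its active bidders, their clocks, and the values of its exited bidders. Let $\phi(\xi)$ be the maximum of $\E[e^{Y_0/M}\mid\xi]$ over all clock auctions that continue from $\xi$ on that copy alone, where $Y_0$ is their welfare. Since $0\le Y_0\le M$ and $e^z\le1+2z$ on $[0,1]$, the initial state has $\phi\le1+2/(\rho M)$.

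Conditional on the history of the auction, the copies are independent, and each is distributed according to its prior conditioned on its own state. Each step affects one copy, and by the definition of $\phi$ it does not increase that copy's $\phi$ in expectation. The product of the $K$ values of $\phi$ is therefore a supermartingale.

When the auction stops, the conditional expectation of $e^{Y/M}$ factors over the copies. Each factor is at most the corresponding $\phi$, because stopping is one of the permitted continuations. Hence
\[
\E[e^{Y/M}]\le\Bigl(1+\frac2{\rho M}\Bigr)^K\le e^{2K/(\rho M)},
\]
and this remains true after averaging over the coins. Finally, $z^+\le Me^{z/M}$ for all real $z$, so
\[
\E[(Y-4K/\rho)^+]\le Me^{-2K/(\rho M)}\le M\eps\le\frac{\eps K}{4\rho}.\qedhere
\]
\end{proof}

\section{Missing Proof from Section~\ref{sec:det}}\label{app:det}

\begin{proof}[Proof of Lemma~\ref{lem:loss}]
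(a) Levels only increase, so every exit from $F$ so far occurred while $C<L$ or while $R_U<\sigma L$. Consider the last exit that occurred while $C<L$. The exiting bidder, together with all who left $F$ before her, has total value at most $C<L$. At any other exit, if $k$ members of $F$ are active at the common price $p$, then $kp\le R_U<\sigma L$. Different exits have different values of $k$, so these exits contribute at most $\sigma LH_u$.

(b) Consider a stage with frozen set $S$ and parameter $r'$. Suppose that a member of $F$ exits at price $p$ while $k$ members of $F\setminus S$ are active. Her clock is the lowest outside $S$, so these $k$ bidders form a feasible set with revenue at least $kp$. The stage has not ended, so $kp<2r'$. Thus $F$ loses at most $2r'H_u$ in this stage.

The parameter doubles from one stage to the next, so $F$ loses at most $4r^*H_u$ in all, where $r^*\ge r$ is its final value. The served set has revenue at least $r^*$, so $\sw\ge r^*\ge r$. The members of $F$ who never exit are served and have total value at most $\sw$, which completes the proof.
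\end{proof}

\end{document}
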